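\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\title{The thickness of the super Schottky locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\FM}{\mathfrak M}
\newcommand{\Aa}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Wedge}{\bigwedge\nolimits}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The image of the super period map is a nilpotent thickening of the Jacobian locus. Work of Felder--Kazhdan--Polishchuk, Shen, and Donagi--Noja shows that its ideal contains the $g$-th power of the Schottky ideal and no smaller power. Here we determine the size of this thickening in large genus. We prove that the least order of vanishing, along the Jacobian locus, of an equation of the super Schottky locus lies between two constant multiples of $g/\log g$. The previous lower bound was $2$. We also prove that the super Schottky locus has multiplicity $16^{g-o(g)}$, and we compute, up to a factor $2^{o(g)}$, the generic length of every power of the Schottky ideal modulo the super Schottky ideal. For the $(g-1)$-st power, which was known to be nonzero, the length is $4^{g-o(g)}$. Both results come from the linear independence of products of Szeg\H{o} kernels, regarded as functions of the spin structure. We prove it by degenerating to curves whose dual graphs are switching networks or graphs of large girth.
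\end{abstract}

\section{Introduction}

The ground field is $\CC$. For $g\geq4$, let $I_g$ be the Schottky ideal, that is, the ideal of the closure of the Jacobian locus in $\Aa_g$. Let $\FM_g^{+,0}$ be the part of supermoduli space where the spin bundle has no sections, and let
\[
\widetilde p:\FM_g^{+,0}\longrightarrow\Aa_g
\]
be the super period map. Its schematic image is the \emph{super Schottky locus}, and we denote the ideal of this image by $\widetilde I_g$. There are $2g-2$ odd moduli, so
\[
I_g^{\,g}\subset\widetilde I_g\subset I_g .
\]
The super Schottky problem, raised in \cite[Remark~6.10]{CV}, is to describe $\widetilde I_g$.

Two kinds of invariants locate $\widetilde I_g$ between these bounds. Let $\kappa(g)$ be the largest integer $\kappa$ such that $\widetilde I_g\subset I_g^{\,\kappa}$ near a general Jacobian. This is the least order of vanishing along the Jacobian locus of a local equation satisfied by all super period matrices. For $0\le k\le g-1$, let
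\[
\ell_k(g):=\text{the length of }(I_g^{\,k}+\widetilde I_g)/\widetilde I_g
\text{ at the generic point of the Jacobian locus}.
\]
In particular, $\ell_0(g)$ is the multiplicity of the super Schottky locus. The following results were known.
\begin{itemize}
\item Codogni and Viviani \cite[Theorem~C]{CV} proved that the differential of the super period map, taken on the bosonic quotient, is surjective. This gives $\kappa(g)\geq2$.
\item Witten asked for the smallest $d$ with $I_g^{\,d}\subset\widetilde I_g$. The answer is $d=g$, by Felder, Kazhdan and Polishchuk \cite{FKP} for odd $g$, by Shen \cite{S} for even $g\geq6$, and by Donagi and Noja \cite{DN} for $g=4$. In our notation, $\ell_{g-1}(g)\geq1$.
\end{itemize}
Thus the super Schottky locus fills the first infinitesimal neighborhood of the Jacobian locus, and reaches order $g-1$ in some normal directions. Each of these results uses one spin structure at a time. But a general Jacobian has
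\[
\sigma_g:=2^{g-1}(2^g+1)
\]
even spin structures lying over it, and all of them contribute to $\widetilde I_g$. By making them interact, we show that the super Schottky locus is thick in \emph{every} normal direction, and that it is essentially as large as supermoduli space allows.

\begin{theorem}\label{thm:order}
If $k\geq1$ and $g\geq2k\lceil\log_2k\rceil+k+1$, then $\kappa(g)>k$. As $g\to\infty$,
\[
\Bigl(\frac12-o(1)\Bigr)\frac{g}{\log_2g}\;\le\;\kappa(g)\;\le\;\bigl(4+o(1)\bigr)\frac{g}{\log_2g}.
\]
\end{theorem}

\begin{theorem}\label{thm:length}
There is a constant $A$ such that, for all sufficiently large $g$ and all $0\le k\le g-1$,
\[
2^{-Ag/\log\log g}\;\le\;
\frac{\ell_k(g)}{\sigma_g\sum_{j\geq k}\binom{2g-2}{2j}}\;\le\;1 .
\]
In particular, $\ell_0(g)=16^{g-o(g)}$ and $\ell_{g-1}(g)=4^{g-o(g)}$.
\end{theorem}

The denominator in Theorem~\ref{thm:length} counts all even functions of order at least $2k$ in the odd moduli, on all the spin sheets together. We do not determine the exact constant in Theorem~\ref{thm:order}. Nor do we know whether $\ell_{g-1}(g)=\sigma_g$ for large $g$.

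As in \cite{DN,S}, we start from the description of the codifferential of $\widetilde p$ as multiplication by the Szeg\H{o} kernel $s_L$. Its powers involve the products
\[
s_L^M(x)=\prod_{\{a<b\}\in M}s_L(x_a,x_b),
\]
where $M$ is a perfect matching of $n$ points $x_1,\dots,x_n$ of the curve. We arrange these products in a matrix with rows indexed by $L$ and columns indexed by $M$, which we call the Wick matrix. The spin dependence of related products has been studied in string theory; see for example \cite{DHS}. Our main task is to bound the rank of the Wick matrix from below.

We do so by letting the curve degenerate. The Szeg\H{o} kernel then becomes a sum over walks in the dual graph (Section~\ref{sec:sewing}). If the graph is a Bene\v{s} switching network \cite{B,W}, every matching is realized by disjoint paths, and the columns of the Wick matrix are independent (Section~\ref{sec:columns}). This leads to Theorem~\ref{thm:order}. If the graph has large girth and its edges carry curves of high genus, then $o(g)$ points suffice to make $4^{g-o(g)}$ rows independent (Section~\ref{sec:rows}). In Section~\ref{sec:single} we produce many functions on a single spin sheet from quadrics which are singular at these points. Multiplying the two constructions gives Theorem~\ref{thm:length}. The proofs do not use the nonvanishing results of \cite{FKP,S,DN}.

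\section{Background on spin curves and Szeg\H{o} kernels}

\subsection{The Szeg\H{o} kernel}

A theta characteristic $L$ on a smooth curve $C$ is \emph{ineffective} if $h^0(L)=0$. It is then even, and it has a Szeg\H{o} kernel $s_L$. This is the unique meromorphic section of $L\boxtimes L$ which is regular off the diagonal and has polar part $\sqrt{dx}\sqrt{dy}/(x-y)$. In local frames $s_L(x,y)=-s_L(y,x)$. On $\mathbb P^1$ the kernel equals its polar part, so it has no zeros.

Write $\Sigma(C)$ for the set of even theta characteristics of $C$. If $C$ is general, they are all ineffective. The moduli stack of $n$-pointed even spin curves is irreducible, and is finite over that of $n$-pointed curves. Hence a nonempty Zariski-open condition on it holds for \emph{every} $L\in\Sigma(C)$ when the pointed curve $C$ is general.

\subsection{The Wick matrix}

Let $n$ be even and let $x_1,\dots,x_n\in C$ be distinct. Choose a local coordinate at each point, and for each $L$ a square root of its differential. The \emph{Wick matrix} has entries $s_L^M(x)$, where $L$ runs over the ineffective theta characteristics and $M$ over the $(n-1)!!$ perfect matchings of $\{1,\dots,n\}$. Other choices rescale its rows.

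Let $r(g,n)$ be the largest rank of the Wick matrix among smooth $n$-pointed curves of genus $g$. By semicontinuity, this is the rank for a general pointed curve.

\subsection{Quadrics singular along a divisor}

For an effective divisor $D$ on $C$, put
\[
I_2(K-D):=\ker\bigl(\Sym^2H^0(K-D)\longrightarrow H^0(2K-2D)\bigr).
\]
We identify $\alpha\cdot\beta\in\Sym^2H^0(K)$ with the kernel $\alpha(x)\beta(y)+\beta(x)\alpha(y)$. Then $I_2(K)$ consists of the symmetric kernels which vanish on the diagonal.

\begin{lemma}\label{lem:GL}
Let $C$ be a general curve of genus $g\geq2n+3$, and let $D=x_1+\dots+x_n$ be reduced.
\begin{enumerate}
\item[(a)] We have $h^0(D)=1$, the bundle $K-D$ is very ample, and $\Sym^2H^0(K-D)\to H^0(2K-2D)$ is surjective.
\item[(b)] For $a<b$ there is $Q_{ab}\in I_2(K)$ such that $Q_{ab}(x_a,x_b)=1$ and $Q_{ab}(x_c,x_d)=0$ for all other pairs $c<d$.
\end{enumerate}
\end{lemma}

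\begin{proof}
The gonality of $C$ is at least $n+3$, which gives the first two assertions of (a). Its Clifford index is at least $n+1$. By Green and Lazarsfeld \cite[Theorem~1]{GL}, a very ample line bundle $H$ with $\deg H\geq2g+1-2h^1(H)-\operatorname{Cliff}(C)$ is normally generated. This applies to $H=K-D$.

For (b) we imitate Petri's construction. Choose $\omega_a\in H^0(K)$ with $\omega_a(x_b)=\delta_{ab}$, and $\alpha\in H^0(K-D)$ whose zeros on $D$ are simple. For suitable constants $c,c'$, the quadratic differential $\omega_a\omega_b-c\,\omega_a\alpha-c'\omega_b\alpha$ vanishes on $2D$. By (a), it is the image of some $q'\in\Sym^2H^0(K-D)$. Take $Q_{ab}=\omega_a\cdot\omega_b-c\,\omega_a\cdot\alpha-c'\omega_b\cdot\alpha-q'$.
\end{proof}

\section{The powers of the codifferential}\label{sec:codiff}

Let $C$ be a general curve of genus $g\ge4$. We work in Siegel space, near a period matrix of $C$, and write $I,\widetilde I$ for the pullbacks of $I_g,\widetilde I_g$. The Jacobian locus $J$ is smooth there, of codimension $N=\binom{g-2}{2}$, with conormal space $I_2(K)$.

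By the Torelli theorem, the germs of supermoduli space lying over this point are indexed by $L\in\Sigma(C)$. Each has reduced space $J$ and odd cotangent space
\[
V_L:=H^0(C,L^3),\qquad\dim V_L=2g-2 .
\]
Let $\BB$ be the direct sum over $L$ of their sheaves of even functions. Then
\[
\widetilde I=\ker(\widetilde p^{\,*}:\OO\longrightarrow\BB).
\]
Let $\BB_j\subset\BB$ be the ideal of functions of order at least $2j$ in the odd coordinates. The quotient $\BB_j/\BB_{j+1}$ is a vector bundle on $J$ with fiber $\bigoplus_L\Wedge^{2j}V_L$, and $\widetilde p^{\,*}I^j\subset\BB_j$.

Identify $v\wedge v'\in\Wedge^2V_L$ with the kernel $v(x)v'(y)-v'(x)v(y)$. If $q\in I_2(K)$, the product $s_Lq$ is regular and skew, so it belongs to $\Wedge^2V_L$. The only input we need from supergeometry is that, up to a nonzero normalizing constant, the map $I/I^2\to\BB_1/\BB_2$ is
\[
q\longmapsto(s_Lq)_{L\in\Sigma(C)} .
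\]
This is \cite[Theorem~C(1)]{CV}, which rests on the formula of D'Hoker and Phong \cite{DP}; see also \cite[Section~3.2]{DN}. Since $\widetilde p^{\,*}$ is multiplicative, the map $I^j/I^{j+1}\to\BB_j/\BB_{j+1}$ is
\[
\mu_j:\Sym^jI_2(K)\longrightarrow\bigoplus_{L\in\Sigma(C)}\Wedge^{2j}V_L,
\qquad
q_1\cdots q_j\longmapsto(s_Lq_1\wedge\dots\wedge s_Lq_j)_L .
\]
We write $\mu_{j,L}$ for its components and $\rk\mu_j$ for its rank on a general curve.

\begin{lemma}\label{lem:filtration}
If $\mu_1,\dots,\mu_k$ are injective, then $\kappa(g)>k$. For $0\le k\le g-1$,
\[
\sum_{j\geq k}\rk\mu_j\;\le\;\ell_k(g)\;\le\;\sigma_g\sum_{j\geq k}\binom{2g-2}{2j}.
\]
\end{lemma}

\begin{proof}
If $f\in\widetilde I\cap I^j$, then $\mu_j$ kills the class of $f$ in $I^j/I^{j+1}$. The first claim follows by induction on $j$.

For the second, $(I^k+\widetilde I)/\widetilde I$ is isomorphic to the image of $I^k$ in $\BB_k$. Filter this image by the $\BB_j$ with $j\geq k$. Its $j$-th graded piece contains the image of $\mu_j$ and is contained in $\BB_j/\BB_{j+1}$. Generic length is additive.
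\end{proof}

Points $x=(x_1,\dots,x_{2k})$ with frames define a linear form on $\Wedge^{2k}V_L$ by $\ev_x(v_1\wedge\dots\wedge v_{2k})=\det(v_a(x_b))$. For $T=q_1\cdots q_k$ and $M=\{\{a_1<b_1\},\dots,\{a_k<b_k\}\}$, put
\[
T^M(x):=\sum_{\pi\in S_k}\prod_{i=1}^kq_{\pi(i)}(x_{a_i},x_{b_i}),
\]
and extend linearly in $T$. The expansion of a Pfaffian gives Wick's formula
\begin{equation}\label{eq:wick}
\ev_x\bigl(\mu_{k,L}(T)\bigr)=\sum_M\operatorname{sgn}(M)\,s_L^M(x)\,T^M(x).
\end{equation}
The numbers $T^M(x)$ do not depend on $L$.

\begin{lemma}\label{lem:injective}
If $r(g,2k)=(2k-1)!!$, then $\mu_k$ is injective on a general curve.
\end{lemma}

\begin{proof}
Suppose $\mu_k(T)=0$. For general $x$ the columns of the Wick matrix are independent, so \eqref{eq:wick} gives $T^M(x)=0$ for each $M$. As a function of $x$, and up to reordering the points, $T^M$ is the image of $T$ under the injection $\Sym^kI_2(K)\to I_2(K)^{\otimes k}\subset H^0(K)^{\otimes2k}$. Hence $T=0$.
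\end{proof}

\section{Degeneration to a graph}\label{sec:sewing}

Let $\Gamma$ be a finite connected graph, possibly with loops. To each vertex $v$ attach a smooth curve $C_v$ with an ineffective theta characteristic. Let $(C^0,L^0)$ be the disjoint union of these spin curves. Let $s^0$ be its Szeg\H{o} kernel, taken to be zero on pairs of points in different components.

For each half-edge $\alpha$ at $v$, choose a point $p_\alpha\in C_v$, a coordinate $z_\alpha$ centered there, and a frame $\sqrt{dz_\alpha}$. We require the closed discs $|z_\alpha|\le2$ to be embedded and disjoint. Marked points will always lie outside these discs.

Give each edge $e=(\alpha,\bar\alpha)$ a small parameter $t_e\neq0$. Remove the discs of radius $|t_e|^2$ about $p_\alpha$ and $p_{\bar\alpha}$, and identify the annuli $|t_e|^2<|z|<1$ by
\[
z_\alpha z_{\bar\alpha}=-t_e^2,\qquad
\sqrt{dz_{\bar\alpha}}=\frac{t_e}{z_\alpha}\sqrt{dz_\alpha}.
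\]
The result is a smooth spin curve $(C_t,L_t)$ of genus $b_1(\Gamma)+\sum_vg(C_v)$. Changing the signs of the $t_e$ may change $L_t$, but it does not change $C_t$.

For a set $F$ of edges, write $t^F=\prod_{e\in F}t_e$. A \emph{path} is a walk without repeated vertices. The next lemma is a version of the standard sewing expansion, for which see \cite{Y,TZ}. We include a proof in the form we need.

\begin{lemma}\label{lem:sewing}
For small $t$, the bundle $L_t$ is ineffective. For distinct marked points $x\in C_v$ and $y\in C_{v'}$, the value $s_t(x,y)$ of its Szeg\H{o} kernel is a convergent power series in the $t_e$ with constant term $s^0(x,y)$. Moreover:
\begin{enumerate}
\item[(a)] every monomial which occurs in it is divisible by $t^\gamma$ for some path $\gamma$ from $v$ to $v'$;
\item[(b)] for such a path $\gamma$, with successive edges $(\alpha_1,\bar\alpha_1),\dots,(\alpha_d,\bar\alpha_d)$, the coefficient of $t^\gamma$ is
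\[
\pm\,s^0(x,p_{\alpha_1})\,s^0(p_{\bar\alpha_1},p_{\alpha_2})\cdots s^0(p_{\bar\alpha_d},y),
\]
with a sign which does not depend on $L^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_{\alpha,m}(x)$ be the coefficient of $z_\alpha^m$ in the expansion of $s^0(x,\cdot)$ at $p_\alpha$. It is the section of $L^0$ whose only pole has polar part $z_\alpha^{-m-1}$. Let $G_{\beta,l;\alpha,m}$ be the coefficient of $z_\beta^l$ in its expansion at $p_\beta$, for $l,m\geq0$. Cauchy's estimates give $G_{\beta,l;\alpha,m}=O(2^{-l-m})$, and $\phi_{\alpha,m}(x)=O(2^{-m})$ for a marked point $x$.

Let $f$ be a section of $L_t$ which is regular except for a simple pole of residue $c$ at $y$. We allow $c=0$. Write $f=\sum_{m\in\mathbb Z}a_{\alpha,m}z_\alpha^m\sqrt{dz_\alpha}$ on each annulus. The sequence $a=(a_{\alpha,m})_{m\geq0}$ is bounded, and the gluing rule says that
\[
a_{\alpha,-m-1}=(\Theta a)_{\alpha,m}:=\pm\,t_e^{2m+1}a_{\bar\alpha,m}\qquad(m\geq0),
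\]
where $e$ is the edge containing $\alpha$. Subtracting all the polar parts from $f$ leaves a holomorphic section of $L^0$, which must vanish. Therefore
\[
f=c\,s^0(\cdot,y)+\sum_{\alpha,\,m\geq0}(\Theta a)_{\alpha,m}\,\phi_{\alpha,m}.
\]
Expanding at the points $p_\beta$ gives $a=c\,b(y)+G\Theta a$, where $b(y)$ is the vector of Taylor coefficients of $s^0(\cdot,y)$.

The operator $G\Theta$ has norm $O(|t|)$ on bounded sequences. If $c=0$, it follows that $a=0$ and $f=0$, so $L_t$ is ineffective. Taking $c=1$ gives
\[
s_t(x,y)=s^0(x,y)+\sum_{d\geq0}\phi(x)\,\Theta\,(G\Theta)^d\,b(y).
\]
Since $s^0$ does not connect different components, each nonzero term of the expanded sum corresponds to a walk from $v$ to $v'$. Each passage through an edge $e$ contributes an odd power of $t_e$. Every walk contains a path with the same ends, which proves (a). The only walk from $v$ to $v'$ contributing to the monomial $t^\gamma$ is $\gamma$ itself, with $m=0$ at each step. This proves (b).
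\end{proof}

As a first consequence, join a pointed curve by one edge to an elliptic curve and let $t\to0$. This gives
\begin{equation}\label{eq:monotone}
r(g+1,n)\geq r(g,n).
\end{equation}
We also need to know that a bounded number of values of the kernel can be regarded as independent variables.

\begin{lemma}\label{lem:generic}
Let $\mathcal U$ be a nonempty Zariski-open set of skew $10\times10$ matrices which is invariant under congruence by invertible diagonal matrices. For a general even spin curve of genus at least $36$ and general points $x_1,\dots,x_{10}$, the skew matrix with off-diagonal entries $s_L(x_a,x_b)$ belongs to $\mathcal U$.
\end{lemma}

\begin{proof}
One example suffices. Take the complete graph on ten vertices, which has $b_1=36$, with a pointed rational curve $(\mathbb P^1,x_a)$ at each vertex. If more genus is needed, attach one further curve by a single edge. By Lemma~\ref{lem:sewing}, $s_t(x_a,x_b)=c_{ab}t_{ab}+O(|t|^2)$ with $c_{ab}\neq0$. So the map sending $t$ to the matrix is a submersion at $t=0$. It therefore meets $\mathcal U$ at some small $t$ with all $t_e\neq0$.
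\end{proof}

\section{The columns of the Wick matrix}\label{sec:columns}

\begin{proposition}\label{prop:columns}
If $g\geq2k\lceil\log_2k\rceil+k+1$, then $r(g,2k)=(2k-1)!!$.
\end{proposition}

We first build a graph on which every matching is realized by disjoint paths. Its main ingredient is the classical permutation network of Bene\v{s} and Waksman \cite{B,W}, whose construction we recall.

\begin{lemma}\label{lem:benes}
There is a connected graph $\Gamma$ with $b_1(\Gamma)\le2k\lceil\log_2k\rceil+k+1$, and with $2k$ distinguished vertices, such that the pairs of any perfect matching of these vertices can be joined by $k$ vertex-disjoint paths.
\end{lemma}

\begin{proof}
We claim that there is a word of at most $k\lceil\log_2k\rceil$ transpositions in $S_k$ such that every permutation is the product of a subword.

For $k\geq2$, let $h=\lceil k/2\rceil$, $X=\{1,\dots,h\}$ and $X'=\{h+1,\dots,k\}$. Let $\mathcal P$ be the set of pairs $\{i,i+h\}$ with $i\le k/2$, and let $H$ be the group generated by the corresponding commuting transpositions. For $\pi\in S_k$, the graph with edges $\mathcal P\sqcup\pi^{-1}\mathcal P$ is a union of even cycles and, when $k$ is odd, one path of even length from $h$ to $\pi^{-1}(h)$. Color it properly with two colors. Let $Y$ be a color class, chosen to contain $h$ when $k$ is odd. Then $Y=\alpha X$ and $\pi Y=\beta X$ for some $\alpha,\beta\in H$. Hence $S_k=H\,(S_X\times S_{X'})\,H$. The claim follows by induction, because $k+k\lceil\log_2h\rceil=k\lceil\log_2k\rceil$.

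Now let $M_0=\{\{i,k+i\}:1\le i\le k\}$, and let $M$ be any perfect matching of $\{1,\dots,2k\}$. The union $M\sqcup M_0$ is bipartite. So some product $\alpha$ of transpositions $(i,k+i)$ carries $\{1,\dots,k\}$ to one of its color classes. Then $M=\alpha\pi M_0$ with $\pi\in S_k$. We obtain a word $\tau_1,\dots,\tau_\lambda$ of transpositions in $S_{2k}$, with $\lambda\le k\lceil\log_2k\rceil+k$, such that every $M$ results from applying a subword to $M_0$.

Let $\Gamma$ have vertices $(i,j)$, for $1\le i\le2k$ and $0\le j\le\lambda$, and the following edges:
\begin{itemize}
\item from $(i,0)$ to $(k+i,0)$, for $i\le k$;
\item from $(i,j-1)$ to $(i,j)$, for all $i$ and all $j\geq1$;
\item from $(a,j-1)$ to $(b,j)$ and from $(b,j-1)$ to $(a,j)$, when $\tau_j=(a\,b)$.
\end{itemize}
The distinguished vertices are the $(i,\lambda)$. A subword determines disjoint paths, which use the two edges of the third kind at level $j$ exactly when $\tau_j$ is in the subword. These realize all matchings. In particular $\Gamma$ is connected, and $b_1(\Gamma)=2\lambda-k+1$.
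\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:columns}]
Place a rational curve at every vertex of $\Gamma$, and a marked point $x_i$ at the $i$-th distinguished vertex. For each $M$, let $F(M)$ be the edge set of a system of disjoint paths realizing $M$.

Consider the coefficient of $t^{F(M)}$ in $s_t^{M'}(x)$. If $M'\neq M$, some pair of $M'$ is not joined by a path inside $F(M)$, and the coefficient vanishes by Lemma~\ref{lem:sewing}(a). If $M'=M$, each pair is joined by exactly one path inside $F(M)$. The coefficient is then the product $c_M$ of the corresponding coefficients in Lemma~\ref{lem:sewing}(b), and $c_M\neq0$.

Fix a small $u\neq0$ and put $t_e=\varepsilon_eu$, with $\varepsilon\in\{\pm1\}^E$, where $E$ is the edge set. All these choices give the same pointed curve, so each gives a row of one and the same Wick matrix. Averaging against the character $\varepsilon^{F(M)}$ retains only the monomials whose odd exponents occur precisely on $F(M)$. Thus
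\[
2^{-|E|}\,u^{-|F(M)|}\sum_\varepsilon\varepsilon^{F(M)}\,s_{\varepsilon u}^{M'}(x)
=c_M\,\delta_{MM'}+O(u).
\]
For small $u$, these $(2k-1)!!$ combinations of rows are independent. This proves the proposition in genus $b_1(\Gamma)$, and \eqref{eq:monotone} gives the rest.
\end{proof}

\section{The rows of the Wick matrix}\label{sec:rows}

The preceding argument sees only the signs of the sewing parameters, so it cannot give a rank above $2^g$. To approach $\sigma_g$, we put curves of high genus on the edges of the graph. We then distinguish their spin structures by sending many paths through each of them.

\begin{proposition}\label{prop:rows}
For all large $g$ there is an even integer $n$, of order of magnitude $g/\log\log g$, such that $r(g,n)\geq2^{2g-O(n)}$.
\end{proposition}

\begin{lemma}\label{lem:chop}
Let $\rho\geq1$ be an integer, and let $\Gamma_0$ be a trivalent graph of girth at least $48\rho$. Assign to each edge $f$ an even integer $n_f$ with $2\rho\le n_f<4\rho$. Then there is a family of paths of positive length such that:
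\begin{enumerate}
\item[(a)] each is the unique shortest path between its ends;
\item[(b)] each edge $f$ lies on exactly $n_f$ of the paths;
\item[(c)] each vertex is an end of exactly two of the paths, or of none.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the usual construction of a multicurve from weights on a trivalent graph. Replace $f$ by $n_f$ strands. At a vertex with edges $f,f',f''$, join $(n_f+n_{f'}-n_{f''})/2$ strands of $f$ to strands of $f'$, and similarly for the other two pairs. These numbers are positive integers. The strands form closed walks without backtracking, each of length at least $48\rho$. Together they visit each vertex fewer than $6\rho$ times.

Divide the cyclic sequence of visits of each walk into intervals, each containing at least $6\rho$ and fewer than $12\rho$ visits. Any $j$ intervals contain at least $6\rho j$ visits, hence visit at least $j$ different vertices. By Hall's marriage theorem, we can select one visit in each interval so that the selected vertices are all distinct.

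Cut the walks at the selected visits. The pieces satisfy (b) and (c). They do not backtrack, and their lengths are less than $24\rho$, which is at most half the girth. So they satisfy (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Set
\[
h=\Bigl\lfloor\tfrac14\log_2\log_2g\Bigr\rfloor,\qquad
\rho=\sigma_h,\qquad
b=\Bigl\lfloor\frac{g}{3h+3}\Bigr\rfloor,\qquad n=4b .
\]
By Erd\H{o}s and Sachs \cite{ES}, there is a trivalent graph with $2b$ vertices and girth at least $\gamma$ whenever $\gamma\geq3$ and $b\geq2^\gamma$. We have $\rho\le4^h\le\sqrt{\log_2g}$. So for large $g$ there is such a graph $\Gamma_0$ of girth at least $48\rho$. It has $3b$ edges.

Let $(Y,p,p')$ be a general two-pointed curve of genus $h$. For $L\in\Sigma(Y)$, put $\xi(L)=s_L(p,p')^2$. The divisor of $s_L(\cdot,y)$ determines $L$, so the sections $s_L^2$ of $(K\boxtimes K)(2\Delta)$ are distinct and nonzero. Hence the $\rho$ numbers $\xi(L)$ are distinct and nonzero.

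Place a rational curve with two marked points at each vertex of $\Gamma_0$. Subdivide each edge $f$, and place at its midpoint a copy of $Y$, attached at $p$ and $p'$ and carrying any $L_f\in\Sigma(Y)$. If $\Gamma_0$ is disconnected, join its components by a tree of further edges; this creates no new paths within a component. The resulting graph has $b_1\le3b$.

Sew with all $t_e=u$. We get an $n$-pointed curve of genus at most $3b(h+1)\le g$, together with a row of its Wick matrix for each tuple $\mathbf L=(L_f)$.

For each tuple $\mathbf j=(j_f)$ with $0\le j_f<\rho$, apply Lemma~\ref{lem:chop} with $n_f=2(\rho+j_f)$. By (c), the paths define a perfect matching $M(\mathbf j)$ of the marked points. Namely, at a vertex where two paths end, assign one marked point to each of them; at any other vertex, match the two marked points to each other. By (a) and Lemma~\ref{lem:sewing}, the leading term of each factor of $s^{M(\mathbf j)}$ comes from its own path. Then (b) gives
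\[
u^{-2\sum_fn_f}\,s_{\mathbf L}^{M(\mathbf j)}(x)
=c_{\mathbf j}\prod_f\xi(L_f)^{\rho+j_f}+O(u).
\]
The constant $c_{\mathbf j}$ comes from the rational components. It is nonzero and independent of $\mathbf L$.

Up to rescaling rows and columns, the limiting matrix is a tensor power of the Vandermonde matrix $(\xi(L)^j)$, so it is invertible. By \eqref{eq:monotone}, $r(g,n)\geq\rho^{3b}$. Finally $\rho>2^{2h-1}$, and therefore
\[
\log_2r(g,n)\geq3b(2h-1)\geq2g-6(h+1)-9b=2g-O(n).\qedhere
\]
\end{proof}

\section{The rank for a single spin structure}\label{sec:single}

If $q\in I_2(K-D)$, then $s_Lq\in\Wedge^2H^0(L^3-D)$. Let
\[
\mu^D_{i,L}:\Sym^iI_2(K-D)\longrightarrow\Wedge^{2i}H^0(L^3-D)
\]
be the resulting restriction of $\mu_{i,L}$.

\begin{proposition}\label{prop:single}
Let $n\geq18$ be even, and suppose that $w:=2g-7n-16\geq4$. Let $(C,L,D)$ be a general even spin curve of genus $g$ with a general effective divisor of degree $n$. For $0\le2c\le w$ and $i=g-1-n/2-c$,
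\[
\rk\mu^D_{i,L}\geq\binom{w}{2c}.
\]
\end{proposition}

We compute on an irreducible nodal curve, after a lemma in linear algebra.

\subsection{A subalgebra of an exterior algebra}

Let $P=P_1\oplus\dots\oplus P_m$, with $m\geq5$ and $\dim P_i=2$. All products in this subsection are taken in $\Wedge P$. Let $\delta_i$ generate $\Wedge^2P_i$, and suppose we are given elements $S_{ij}=S_{ji}\in P_iP_j$ for $i\neq j$. Consider the following conditions on the indices $1,\dots,5$:
\begin{enumerate}
\item[(G1)] $S_{12}^2\neq0$ and $S_{12}S_{23}S_{13}\neq0$.
\item[(G2)] $P_1P_2P_3P_4$ is the sum of the six subspaces $S_{ij}P_kP_l$ with $\{i,j,k,l\}=\{1,2,3,4\}$.
\item[(G3)] $P_1P_2\,\delta_3\delta_4\delta_5$ is spanned by
\[
S_{12}\delta_3\delta_4\delta_5,\quad
S_{13}S_{23}\delta_4\delta_5,\quad
S_{14}S_{24}\delta_3\delta_5,\quad
S_{15}S_{25}\delta_3\delta_4 .
\]
\end{enumerate}

Each condition is Zariski-open and nonempty. This is clear for (G1). For (G3), note that $S_{1a}S_{2a}$ can be any element of $P_1P_2\delta_a$. For (G2), identify the $P_i$ with $\CC^2=\langle X,Y\rangle$ and take $S_{12},S_{13},S_{14}$ to be the alternating tensor. The quotient by the corresponding three subspaces is $\Sym^4\CC^2$. Now take $S_{23}=X\otimes X$ and $S_{24}=Y\otimes Y$, and observe that the ideal $(X^2,Y^2)$ contains all quartics.

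\begin{lemma}\label{lem:algebra}
Suppose that \textup{(G1)--(G3)} hold for every ordered choice of five distinct indices. Then the algebra $\mathcal G$ generated by the $S_{ij}$ contains
\[
\delta_1\delta_2\delta_3\cdot\Wedge^{\mathrm{even}}(P_4\oplus\dots\oplus P_m).
\]
In particular, its part of degree $2m-2c$ has dimension at least $\binom{2m-6}{2c}$.
\end{lemma}

\begin{proof}
For sets of indices, write $P_E=\prod_{i\in E}P_i$ and $\delta_F=\prod_{i\in F}\delta_i$. It is enough to show that $P_E\delta_F\subset\mathcal G$ when $E$ and $F$ are disjoint, $|E|$ is even, and $|F|\geq3$.

Every set with at least two elements is a disjoint union of pairs and triples. So (G1) gives $\delta_F\in\mathcal G$ whenever $|F|\geq2$, which settles the case $E=\emptyset$. If $E=\{i,j\}$, then by (G3) the space $P_E\delta_F$ is spanned by $S_{ij}\delta_F$ and the elements $S_{ia}S_{ja}\delta_{F\setminus a}$ with $a\in F$. These lie in $\mathcal G$. If $|E|\geq4$, condition (G2) reduces the claim to sets $E$ with two fewer elements.
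\end{proof}

\subsection{A nodal curve and its quadrics}

Set
\[
a=2n+3,\qquad\nu=2a-2-n=3n+4,\qquad m=g-a-\nu/2 .
\]
Then $2m-6=w$, so $m\geq5$, and $\nu+m=g-1-n/2$.

Let $(B,L)$ be a general even spin curve of genus $a$, with Szeg\H{o} kernel $s$. Let $D$ be a general divisor of degree $n$ on $B$, and put $W=H^0(K_B-D)$. By Lemma~\ref{lem:GL}(a), a general $\alpha\in W$ has divisor $D+Z$, where $Z$ consists of $\nu$ distinct points outside $D$. Choose $2m$ further general points $y_1,y_1',\dots,y_m,y_m'$, and let $U$ be their sum.

Form an irreducible nodal curve $X$ of arithmetic genus $g$ by gluing $y_i$ to $y_i'$ for $1\le i\le m$, and gluing the points of $Z$ in pairs in any way. For each node, choose a differential with simple poles of residues $\pm1$ at its two branches, with no other poles, and vanishing on $D$. This is possible because $h^0(D)=1$. Together with $W$, these differentials span $H^0(\omega_X(-D))$, which has dimension $g-n$. Denote by $\eta_i$ the one belonging to $\{y_i,y_i'\}$, and by $\eta$ the sum of those belonging to $Z$.

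The multiplication map
\begin{equation}\label{eq:nodalmult}
\Sym^2H^0(\omega_X(-D))\longrightarrow H^0(\omega_X^2(-2D))
\end{equation}
is surjective. Indeed, take a section of the target and fix a node. We can remove the double poles there with the square of the corresponding differential. Since $W$ separates the two branches, we can then remove the simple poles with the product of that differential and an element of $W$. After treating every node, we are left with an element of $H^0(2K_B-2D)$, which comes from $\Sym^2W$ by Lemma~\ref{lem:GL}(a).

Apply the same procedure to $\eta_i\eta_j$, which has only simple poles, and to $\eta\alpha$, which has none. We find elements of the kernel of \eqref{eq:nodalmult} of the form
\[
q_{ij}\in\eta_i\cdot\eta_j+\eta_i\cdot W+\eta_j\cdot W+\Sym^2W\quad(i\neq j),
\qquad
q_*\in\eta\cdot\alpha+\Sym^2W .
\]

\subsection{The rank on the nodal curve}

Consider the spaces of sections on $B$
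\[
V''=H^0(L^3-D)\subset V'=H^0(L^3+Z-D)\subset\widehat V=H^0(L^3+Z+U-D).
\]
All three bundles are nonspecial, and the dimensions are $\nu$, $2\nu$ and $2\nu+2m$. For $q$ in the kernel of \eqref{eq:nodalmult}, the product $sq$ has no pole along the diagonal, so $sq\in\Wedge^2\widehat V$.

\begin{lemma}\label{lem:nodalrank}
The products of $\nu+m-c$ bivectors taken from $sq_*$ and the $sq_{ij}$ span a space of dimension at least $\binom w{2c}$, for $0\le 2c\le w$.
\end{lemma}

\begin{proof}
The bivector $sq_*$ lies in $\Wedge^2V'$. Its residue in the first variable at $z\in Z$ is $\pm s(z,\cdot)\alpha$, which belongs to $V''$ because $\alpha(z)=0$. The $\nu$ sections $s(z,\cdot)$ have distinct poles, so these $\nu$ residues form a basis of $V''$. In a basis adapted to $V''\subset V'$, the matrix of $sq_*$ therefore has one zero diagonal block and invertible off-diagonal blocks. Hence $(sq_*)^\nu$ generates $\Wedge^{2\nu}V'$. Multiplication by it induces an injection
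\[
\Wedge(\widehat V/V')\longrightarrow\Wedge\widehat V .
\]

Taking residues identifies $\widehat V/V'$ with $P=\bigoplus_iP_i$, where $P_i$ records the poles at $y_i$ and $y_i'$. Only the term $\eta_i\cdot\eta_j$ of $q_{ij}$ has poles in both variables. So the image of $sq_{ij}$ in $\Wedge^2P$ is an element $S_{ij}\in P_iP_j$. After absorbing the signs of the residues into the frames, its matrix is
\[
\begin{pmatrix}
s(y_i,y_j)&s(y_i,y_j')\\
s(y_i',y_j)&s(y_i',y_j')
\end{pmatrix}.
\]
Conditions (G1)--(G3) involve ten points at a time and do not depend on frames. Since $a\geq36$, Lemma~\ref{lem:generic} shows that they hold for every choice of five indices. Now apply Lemma~\ref{lem:algebra} and multiply by $(sq_*)^\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Smooth $X$ by the construction of Section~\ref{sec:sewing}, with one vertex, one loop for each node, and all $t_e=u$. The curves $C_u$ form a flat family with central fiber $X$, and $D$ extends to this family. The spaces $H^0(\omega_{C_u}(-D))$ form a vector bundle near $u=0$, since $h^0(\omega_X(-D))$ has the minimal value $g-n$. So do the spaces $H^0(\omega_{C_u}^2(-2D))$, since $H^1$ vanishes by degree.

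As \eqref{eq:nodalmult} is surjective, the kernels of the multiplication maps form a vector bundle too. Thus $q_*$ and the $q_{ij}$ extend holomorphically to elements of $I_2(K_{C_u}-D)$. Outside the sewing discs, the Szeg\H{o} kernel of $(C_u,L_u)$ converges to $s$, by Lemma~\ref{lem:sewing}.

The linear independence in Lemma~\ref{lem:nodalrank} is detected by finitely many forms $\ev_x$, where $x$ is a tuple of distinct points outside the discs. By \eqref{eq:wick}, their values on the extended products converge as $u\to0$. Hence the asserted bound holds on $(C_u,L_u,D)$ for small $u\neq0$. Near such a point $\mu^D_{i,L}$ is a map of vector bundles, so the bound holds on a nonempty Zariski-open set.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $g\geq2k\lceil\log_2k\rceil+k+1$. By Proposition~\ref{prop:columns} and Lemma~\ref{lem:injective}, the maps $\mu_1,\dots,\mu_k$ are injective. Lemma~\ref{lem:filtration} gives $\kappa(g)>k$. For any fixed $\epsilon>0$ and large $g$, we may take $k=\lfloor(\frac12-\epsilon)g/\log_2g\rfloor$. This proves the lower bound.

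For the upper bound put $\kappa=\kappa(g)$, so that $2\le\kappa\le g$. The sheaf $\OO/\widetilde I$ surjects onto $\OO/I^\kappa$, whose generic length is $\binom{N+\kappa-1}{\kappa-1}$. By Lemma~\ref{lem:filtration},
\[
\Bigl(\frac Ng\Bigr)^{\kappa-1}\le\binom{N+\kappa-1}{\kappa-1}\le\ell_0(g)\le\sigma_g\,2^{2g-3}<2^{4g}.
\]
Since $\log_2(N/g)\sim\log_2g$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The upper bound is part of Lemma~\ref{lem:filtration}. For the lower bound, let $g$ be large, choose $n$ as in Proposition~\ref{prop:rows}, and put $w=2g-7n-16$. Let $(C,x_1,\dots,x_n)$ be general, and let $D=\sum x_a$. Proposition~\ref{prop:single} then holds for every $L\in\Sigma(C)$. We claim that
\begin{equation}\label{eq:product}
\rk\mu_{g-1-c}\geq r(g,n)\binom w{2c}\qquad(0\le2c\le w).
\end{equation}

Choose a set $\Sigma'\subset\Sigma(C)$ indexing $r(g,n)$ independent rows of the Wick matrix. With the quadrics of Lemma~\ref{lem:GL}(b), put $Q_M=\prod_{\{a<b\}\in M}Q_{ab}$. Formula \eqref{eq:wick} gives
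\[
\ev_x\bigl(\mu_{n/2,L}(Q_M)\bigr)=\operatorname{sgn}(M)\,s_L^M(x).
\]
Hence for each $L\in\Sigma'$ there is a linear combination $T_L$ of the $Q_M$ such that
\[
\ev_x\bigl(\mu_{n/2,L'}(T_L)\bigr)=\delta_{LL'}\qquad(L'\in\Sigma').
\]

Let $i=g-1-n/2-c$. Contraction with the $n$ evaluation functionals defines a map $\Wedge^{n+2i}V_{L'}\to\Wedge^{2i}V_{L'}$. It sends $\beta\wedge\beta'$ to $\ev_x(\beta)\,\beta'$ whenever $\beta\in\Wedge^nV_{L'}$ and $\beta'\in\Wedge^{2i}H^0(L'^3-D)$. For $T\in\Sym^iI_2(K-D)$, it therefore sends
\[
\mu_{g-1-c,L'}(T_L\,T)\longmapsto\delta_{LL'}\,\mu^D_{i,L}(T).
\]
So a linear image of $\operatorname{im}\mu_{g-1-c}$ contains $\bigoplus_{L\in\Sigma'}\operatorname{im}\mu^D_{i,L}$. Proposition~\ref{prop:single} now gives \eqref{eq:product}.

Put $c_0=g-1-k$. By Lemma~\ref{lem:filtration} and \eqref{eq:product},
\[
\ell_k(g)\geq r(g,n)\sum_{c\le c_0}\binom w{2c}.
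\]
On the other hand, $2g-2=w+(7n+14)$ and $\binom w{2c+1}\le w\binom w{2c}$, so
\[
\sum_{j\geq k}\binom{2g-2}{2j}
=\sum_{c\le c_0}\binom{2g-2}{2c}
\le2^{7n+14}\sum_{l\le2c_0}\binom wl
\le2^{7n+14}(w+1)\sum_{c\le c_0}\binom w{2c}.
\]
Proposition~\ref{prop:rows} gives $r(g,n)\geq2^{-O(n)}\sigma_g$, and $w+1\le2^{O(n)}$. The ratio in the theorem is therefore at least $2^{-O(n)}$, uniformly in $k$. Since $n=O(g/\log\log g)$, this completes the proof.
\end{proof}

\begin{thebibliography}{DHS}

\bibitem[B]{B}
V.~E. Bene\v{s}, \emph{Mathematical theory of connecting networks and telephone traffic}, Academic Press, 1965.

\bibitem[CV]{CV}
G.~Codogni and F.~Viviani, \emph{Moduli and periods of supersymmetric curves}, Adv. Theor. Math. Phys. 23 (2019); arXiv:1706.04910.

\bibitem[DHS]{DHS}
E.~D'Hoker, M.~Hidding and O.~Schlotterer, \emph{Cyclic products of Szeg\"o kernels and spin structure sums I: hyper-elliptic formulation}, arXiv:2211.09069.

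\bibitem[DP]{DP}
E.~D'Hoker and D.~H. Phong, \emph{Conformal scalar fields and chiral splitting on super Riemann surfaces}, Comm. Math. Phys. 125 (1989), 469--513.

\bibitem[DN]{DN}
R.~Donagi and S.~Noja, \emph{Schottky versus super Schottky in genus 4}, arXiv:2609.16131.

\bibitem[ES]{ES}
P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.

\bibitem[FKP]{FKP}
G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{Regularity of the superstring supermeasure and the superperiod map}, Selecta Math. 28 (2022); arXiv:1905.12805.

\bibitem[GL]{GL}
M.~Green and R.~Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.

\bibitem[S]{S}
Y.~Shen, \emph{On the super-Schottky ideal and powers of the classical Schottky ideal for $g\geq5$}, arXiv:2609.16150.

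\bibitem[TZ]{TZ}
M.~P. Tuite and A.~Zuevsky, \emph{The Szeg\H{o} kernel on a sewn Riemann surface}, Comm. Math. Phys. 306 (2011); arXiv:1002.4114.

\bibitem[W]{W}
A.~Waksman, \emph{A permutation network}, J. ACM 15 (1968), 159--163.

\bibitem[Y]{Y}
A.~Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. 3 (1980), 114--143.

\end{thebibliography}

\end{document}
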